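\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\PP}{{\mathbb P}_1}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\oWP}{\omega^{WP}}
\newcommand{\Aut}{\operatorname{Aut}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}

\title[Completion and volume of Hurwitz spaces]{Weil-Petersson completion and volume of Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
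Axelsson, Biswas and Schumacher defined a Weil-Petersson form on the Hurwitz space of simple coverings of a fixed curve $Y$. They showed that a power of the associated determinant line bundle extends, with a singular metric, to some compactification. For every $Y$ we determine this extension, its singularities, the volume and the metric completion. The line bundle itself extends as an ample bundle to a canonical compactification. If $Y$ has positive genus, the Quillen metric is continuous there, the compactification is the metric completion, and the volume is a Hurwitz number up to an explicit factor. All three statements fail for $Y=\PP$. In this case the metric has explicit logarithmic and double logarithmic poles, the volume is given by a finite sum with strictly smaller value, and the completion is a noncompact quotient of an open set of admissible covers.
\end{abstract}

\maketitle
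\tableofcontents

\section{Introduction}

\subsection{Hurwitz spaces and their K\"ahler structure}

Since the work of Hurwitz \cite{hu}, branched coverings have been studied through their branch points. These determine a covering up to finitely many choices, and they serve as coordinates on the moduli space. Fix a compact Riemann surface $Y$ of genus $q$ and integers $n\geq2$, $b>0$. Let $\cH=\cH^{n,b}(Y)$ be the space of connected $n$-sheeted simple coverings $\beta:X\to Y$ with $b$ branch points $y_1,\dots,y_b$. We assume that $\cH$ is nonempty and that $X$ has genus $p>1$. The branch map
$$
\delta:\cH\to Y^{(b)}
$$
to the symmetric product is finite over the complement of the discriminant. Its orbifold degree is the Hurwitz number $N=\sum1/|\Aut(X/Y)|$, where the sum runs over the coverings with a given branch set.

Let $\omega_Y=2\pi c_1(\cL)$ be a K\"ahler form of constant curvature on $Y$, where $\cL$ is a hermitian line bundle, and let $A$ be its area. For a family $\cX\to S$ of coverings, the hyperbolic area forms $\omega_X$ of the fibers define a metric on $\cK_{\cX/S}$ with curvature form $\omega_\cX\geq0$. Axelsson, Biswas and Schumacher \cite{abs} introduced the Weil-Petersson form of $\cH$, and proved that it is K\"ahler and satisfies
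\begin{equation}\label{eq:wp}
\oWP=\int_{\cX/S}\omega_\cX\wedge\beta^*\omega_Y .
\end{equation}
Let $v$ be the horizontal lift of a tangent vector $\pt_s$, that is, the lift which is $\omega_\cX$-orthogonal to the fiber $X$. Then $\mu=\ol\pt v|X$ is the harmonic Beltrami differential, the squared $\omega_\cX$-norm of $v$ is $\varphi=(\Box+1)^{-1}|\mu|^2$, and
\begin{equation}\label{eq:norm}
\|\pt_s\|^2_{WP}=\int_X\varphi\,\beta^*\omega_Y+\int_X|d\beta(v)|^2\,\omega_X .
\end{equation}
Moreover $\oWP/4\pi^2$ is the Chern form of the Quillen metric $h^Q$ on the determinant line bundle $\lambda$ of $(\cK_{\cX/S}-\cO)\otimes(\beta^*\cL-\cO)$. By \cite[Theorem 4]{abs}, a power of $\lambda$ extends with a singular metric to some compactification of $\cH$ and embeds $\cH$ in a projective space.

Much more is known for the moduli space of curves. Its completion is the Deligne-Mumford space (Masur \cite{ma}), and the Weil-Petersson form has continuous potentials there, so that the volume is an intersection number (Wolpert \cite{wo1}). Song, Sturm and Wang \cite{ssw} proved the continuity of the potentials for canonically polarized varieties. For Hurwitz spaces, Naumann \cite{na} computed the curvature of a subbundle of the tangent bundle. The volume of the space of maps from a \emph{fixed} surface to $\PP$ was conjectured by Baptista \cite{ba} and computed by Liu \cite{liu}. Pr\"ufer \cite{pr} related Hurwitz numbers to Weil-Petersson volumes in Mirzakhani's setting, which concerns a different form. To our knowledge the singularities, the volume and the completion of \eqref{eq:wp} have not been determined before.

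\subsection{Description of results}

We prove the analogues of the theorems of Masur and Wolpert for all $Y$, $n$ and $b$. Let $\ol\cH$ be the normalization of $Y^{(b)}$ in $\cH$. It is a normal projective compactification, dominated by the space $\cA$ of admissible covers. In Section~\ref{se:deg} we define an effective divisor $E$ on $\cA$, which records rational tails, a divisor class $D$, and an open set $\cA^\circ\subset\cA$. In Section~\ref{se:pot} we find explicit potentials of $\oWP$ on $\cA$.

Theorem~\ref{th:ext} sharpens the extension theorem of \cite{abs}. The bundle $\lambda$ itself extends to an ample line bundle on $\ol\cH$, and for $q\geq1$ the Quillen metric extends continuously. For $q=0$ we determine its poles, and we show that no algebraic compactification removes them.

According to Theorem~\ref{th:vol},
$$
\int_\cH(\oWP)^b=(2\pi A)^b\,N\qquad\text{if }q\geq1 .
$$
For $q=0$ the number $N$ is replaced by a strictly smaller positive rational number. We express it as a finite sum in terms of monodromy data, and in closed form for $n=2$.

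The completion is described in Theorem~\ref{th:compl}. It is obtained from $\cA^\circ$ by collapsing the compact curves of degree zero with respect to $D$. For $q\geq1$ the result is $\ol\cH$. The classical Hurwitz space, on the other hand, is incomplete, of finite volume and of infinite diameter. In that case we identify the completion as a topological space, and we make no claim that it has a complex structure.

Several ideas come from earlier work. The relation between the relative canonical class and the branch divisor is familiar from the Gromov-Witten theory of curves, see \cite{fp}. Our potential is an analogue of the Liouville action of Zograf and Takhtajan \cite{zt}. The estimates in plumbing coordinates follow the pattern of \cite{ma,wo2}.

\section{Degenerations of simple coverings}\label{se:deg}

\subsection{Admissible covers}

Let $Y[b]$ be the Fulton-MacPherson compactification \cite{fm} of the space of $b$ distinct numbered points of $Y$. Its boundary is a simple normal crossing divisor with components $\Delta_I$, where $I\subset\{1,\dots,b\}$ and $|I|\geq2$. An intersection $\Delta_\cN=\bigcap_{I\in\cN}\Delta_I$ is nonempty if and only if $\cN$ is \emph{nested}, meaning that any two members are disjoint or one contains the other. A general point of $\Delta_\cN$ is a pointed curve consisting of $Y$ and trees of rational curves, with one node for each $I\in\cN$.

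The normalized stack $\cA'$ of admissible covers of these curves is smooth and proper, and its coarse space is the normalization of $Y[b]$ in the space of coverings with numbered branch points \cite{hm,acv}. Put $\cA=\cA'/\mathfrak S_b$. Points and curves of $\cA$ are understood in the coarse space, and integrals and intersection numbers in the orbifold sense. The map $\cA\to\ol\cH$ is birational on each component, so its fibers are connected.

We use the following local description from \cite{hm,acv}. Every $\xi\in\cA$ is the center of a chart $S$. This is a polydisk with coordinates $\sigma_j$ and $\tau_I$, $I\in\cN$, and $\cH$ corresponds to $S^*=\{\prod\tau_I\neq0\}$. The chart carries a family $\cC\to S$ of nodal curves with a holomorphic map $\beta:\cC\to Y$. The divisor $\Delta_I$ pulls back to $\tau_I^{m_I}=0$, where $m_I$ is the least common multiple of the ramification indices over the node $I$. At a node over $I$ with ramification index $m$, the family has the equation
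\begin{equation}\label{eq:node}
xx'=\tau_I^{m_I/m}.
\end{equation}
The $y_j$ extend to holomorphic maps $S\to Y$, whose values we call the branch values. The map $\beta$ is \'etale of degree $n$ over all other points. Charts will be shrunk without comment, and $C$ denotes positive constants that are uniform on the chart.

\subsection{Rational tails}

Let $\kappa:\cC\to\cC^{st}$ be the stabilization of the family of unmarked curves. A component of a fiber of $\cC$ is \emph{dominant} if $\beta$ is nonconstant on it. We define
$$
\cA^\circ=\{\xi\in\cA\mid \kappa\text{ contracts no dominant component to a node}\}.
$$

Let $X\to Y$ be a covering, and let $U_I\subset Y$ be a disk containing exactly the branch points with index in $I$. A component $c$ of $\beta^{-1}(\pt U_I)$ covers $\pt U_I$ with some degree $m(c)$. If $c$ bounds a disk in $X$, let $k(c)$ be the number of points of this disk over a general point of $Y\setminus U_I$. Otherwise put $k(c)=0$. Set
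\begin{equation}\label{eq:aI}
a_I(X)=\sum_c\frac{k(c)}{m(c)} .
\end{equation}
When the branch points in $U_I$ collide, each $c$ is pinched to a node. Then $k(c)$ is the degree over $Y$ of the subcurve of arithmetic genus zero cut off by this node, if there is one. Hence $a_I$ is constant on a chart, and the formula
$$
E=\sum_{I\in\cN}m_Ia_I\,\{\tau_I=0\}
$$
defines an effective divisor on $\cA$. We put
$$
B=\sum_jy_j^*[\mathrm{pt}],\qquad D=B-E .
$$
The class $B$ is the pull back of an ample class on $\ol\cH$, and $B^b=N$.

\begin{lemma}\label{le:ex}
If $q\geq1$, then $E=0$ and $\cA^\circ=\cA$. If $q=0$, then $E\neq0$ and $\cH\neq\cA^\circ\neq\cA$.
\end{lemma}

\begin{proof}
For $q\geq1$ no dominant component is rational. For $q=0$ take the covering whose monodromy consists of $2p+2$ copies of $(12)$, followed by two copies of each of $(13),\dots,(1n)$. If the first $2p+1$ branch points collide, the limit has a single dominant component. It is rational and is attached at one point to a smooth curve of genus $p$. This is a point of $\cA^\circ$ on $E$. If the first $2p$ branch points collide, the dominant component is again rational, and it is attached at two points to a curve of genus $p-1$. So it is contracted to a node.
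\end{proof}

Fix a chart and a point $y_0\in Y$ that is not a branch value of its center. For $y$ near $y_0$, the preimage $\beta^{-1}(y)$ consists of $n$ holomorphic sections $x_i(s,y)$. We write $x_i(s)=x_i(s,y_0)$. Every dominant component contains one of these points. Let $\theta_i$ generate the relative dualizing sheaf of $\cC^{st}$ near $\kappa(x_i(0))$, and write $\kappa^*\theta_i=e_i(s)\,dy$ at $x_i(s)$, where $y$ is a coordinate at $y_0$.

\begin{lemma}\label{le:e}
The product $e=e_1\cdots e_n$ is a unit times $\prod\tau_I^{m_Ia_I}$.
\end{lemma}

\begin{proof}
The function $e$ is meromorphic, without zeros or poles on $S^*$. So it suffices to find its order on a disk transversal to $\{\tau_I=0\}$ at a general point. Resolve the total space over this disk minimally. This is crepant, and a node \eqref{eq:node} is replaced by $m_I/m$ consecutive nodes. The resulting surface arises from the minimal regular model, which is crepant over $\cC^{st}$, by successively blowing up smooth points of the special fiber. The discrepancy of each new curve exceeds that of the component containing the center by one. Hence the order of $e_i$ is the number of nodes of the resolved fiber that cut off a subcurve of genus zero containing $x_i$. Summation over $i$ gives $\sum_ck(c)m_I/m(c)$.
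\end{proof}

\subsection{Hyperbolic metrics}\label{ss:hyp}

We equip the smooth locus of each fiber of $\cC^{st}$ with its complete hyperbolic metric, which has area $2\pi(2p-2)$. Away from the nodes these metrics depend continuously on $s$, together with their derivatives along the fibers. Near a node, $\cC^{st}$ has an equation $zz'=t(s)$, and with $\Lambda=-\log\max(|z|,|z'|)$ the metrics are uniformly comparable to $\Lambda^{-2}|dz/z|^2$. For both facts see \cite{wo2}. Let $r$ be the minimum of $1$ and the injectivity radius. It follows that
\begin{equation}\label{eq:r}
C^{-1}\leq r\Lambda\leq C
\end{equation}
near the nodes, and that $r$ is bounded below elsewhere.

For $\xi\in\cA$, lift the hyperbolic area measure to the components not contracted by $\kappa$, and let $\nu_\xi$ be its image under $\beta$. \emph{The measure $\nu_\xi$ on $Y$ is weakly continuous in $\xi$.} Indeed, the area forms converge locally uniformly on an open set of full measure in the limit curve, and the total area is constant.

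\section{Potential of the Weil-Petersson form}\label{se:pot}

For a covering $\beta:X\to Y$ we define
$$
u=\log\frac{\omega_X}{\beta^*\omega_Y},\qquad \Phi=\int_Xu\,\beta^*\omega_Y .
$$
Let $R\subset\cX$ be the ramification divisor of a family. By the Poincar\'e-Lelong formula,
\begin{equation}\label{eq:pl}
\ddb u=\omega_\cX-2\pi[R]+\beta^*\mathrm{Ric}(\omega_Y).
\end{equation}
We multiply by $\beta^*\omega_Y$ and integrate along the fibers. The last term drops out because $Y$ is a curve, and we obtain
\begin{equation}\label{eq:Phi}
\oWP=2\pi\sum_jy_j^*\omega_Y+\ddb\Phi .
\end{equation}

Now fix a chart and $y_0$ as above. Let $G$ be a Green function on $Y$ with $\ddb G=2\pi\delta_{y_0}-(2\pi/A)\omega_Y$. Let $\rho_i(s)$ be the quotient of the hyperbolic area form by $\sqrt{-1}\,\theta_i\wedge\ol\theta_i$ at $\kappa(x_i(s))$, with $\rho_i(s)=0$ if this point is a node. Set
\begin{equation}\label{eq:psi}
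\psi(s)=\sum_{i=1}^n\log\rho_i(s)-\frac1{2\pi}\int_YG\,d\nu_s .
\end{equation}

\begin{proposition}\label{pr:pot}
The function $\psi:S\to[-\infty,\infty)$ is continuous and plurisubharmonic, and it is finite exactly on $\cA^\circ$. It satisfies
\begin{equation}\label{eq:loglog}
\psi=-2\sum\log\Lambda\big(\kappa(x_i(s))\big)+O(1)\geq-2n\log\log\Big|\prod\tau_I\Big|^{-1}-C,
\end{equation}
where the sum runs over those $i$ for which $\kappa(x_i(0))$ is a node. On $S^*$ we have $\oWP=A\,\ddb\psi$ and
\begin{equation}\label{eq:sing}
\Phi/A=\psi+\sum_Im_Ia_I\log|\tau_I|^2+(\text{a smooth function on }S).
\end{equation}
The currents $A\,\ddb\psi$ define a closed positive extension of $\oWP$ to $\cA$, whose class is $2\pi A\,D$.
\end{proposition}

\begin{proof}
Let $\Omega$ be a small disk around $y_0$. The Schwarz lemma, applied to the maps $x_i(s,\cdot)$, bounds $\nu_s|\Omega$ by $n$ times the Poincar\'e area form of $\Omega$. Together with weak continuity, this shows that $\int G\,d\nu_s$ is finite and continuous on $S$. The continuity of $\psi$, the description of its polar set and the equality in \eqref{eq:loglog} now follow from Section~\ref{ss:hyp}. The inequality holds because $\max(|z|,|z'|)\geq|t|^{1/2}$ and $t$ is a unit times a monomial in the $\tau_I$.

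For $s\in S^*$ let $\ol u(y)$ be the sum of the values of $u$ on $\beta^{-1}(y)$. Then $\Phi=\int_Y\ol u\,\omega_Y$, and by \eqref{eq:pl}
$$
\ddb\ol u=\nu_s-2\pi\sum\delta_{y_j}+n\,\mathrm{Ric}(\omega_Y)
$$
on $Y$. Pairing with $G$ gives
$$
\Phi/A=\ol u(y_0)-\frac1{2\pi}\int_YG\,d\nu_s+\sum_jG(y_j)+\mathrm{const}.
$$
Since $\ol u(y_0)=\sum\log\rho_i+\log|e|^2+\mathrm{const}$, we get
$$
\Phi/A=\psi+\log|e|^2+\sum_jG(y_j)+\mathrm{const}.
$$
By Lemma~\ref{le:e} this is \eqref{eq:sing}. With \eqref{eq:Phi} it yields $\oWP=A\,\ddb\psi$ on $S^*$. So $\psi$ is plurisubharmonic on $S^*$, and by continuity on $S$. Finally, as currents on $S$,
$$
A\,\ddb\psi=2\pi\sum y_j^*\omega_Y+\ddb\Phi-2\pi A[E].
$$
The right-hand side is globally defined and has class $2\pi A(B-E)$.
\end{proof}

We denote the extended current again by $\oWP$.

\section{Extension of the determinant line bundle}

The bundle $\cL^{\boxtimes b}$ descends to an ample line bundle $\cL^{(b)}$ on $Y^{(b)}$, and the product metric descends to a continuous metric $h^{(b)}$.

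\begin{theorem}\label{th:ext}
There is an isomorphism $\lambda\simeq\delta^*\cL^{(b)}$ under which
$$
h^Q=e^{-\Phi/2\pi}\,\delta^*h^{(b)} .
$$
In particular $\lambda$ extends to an ample line bundle on $\ol\cH$. The function $\Phi$ extends to a continuous map $\ol\cH\to[-\infty,\infty)$.
\begin{enumerate}
\item If $q\geq1$, then $\Phi$ is finite, so the Quillen metric extends to a continuous metric on $\ol\cH$.
\item If $q=0$, the singularities of $\Phi$ on $\cA$ are given by \eqref{eq:sing} and \eqref{eq:loglog}, and both kinds of poles occur. There is no algebraic compactification of $\cH$ on which $\oWP$ has locally bounded potentials.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite{de,bs}, the bundle $\lambda$ with its Quillen metric is canonically isometric, up to a constant factor, to the Deligne pairing $\langle\cK_{\cX/S},\beta^*\cL\rangle$. Write $\cK_{\cX/S}=\beta^*K_Y\otimes\cO(R)$. For the induced metric, the canonical section $1$ of $\cO(R)$ has squared norm $e^{-u}$. The pairing $\langle\beta^*K_Y,\beta^*\cL\rangle$ is the constant hermitian line $\langle K_Y,\cL\rangle^{\otimes n}$. The pairing $\langle\cO(R),\beta^*\cL\rangle$ is the norm of $\beta^*\cL|R$, which is $\delta^*\cL^{(b)}$. For a meromorphic section $l$ of $\cL$ whose divisor avoids the $y_j$, Deligne's metric is given by
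$$
\log\|\langle1,\beta^*l\rangle\|^2=\sum_j\log\|l(y_j)\|^2-\frac1{2\pi}\int_Xu\,\beta^*\omega_Y .
$$
These identifications are canonical, hence they hold on $\cH$. After rescaling we have the formula for $h^Q$. Ampleness follows because $\ol\cH\to Y^{(b)}$ is finite.

By Proposition~\ref{pr:pot}, $\Phi$ extends continuously to $\cA$ with values in $[-\infty,\infty)$. Locally it is the sum of a plurisubharmonic function and a smooth function of the $y_j$. The fibers of $\cA\to\ol\cH$ are compact and connected, and the branch values are constant on them. So $\Phi$ is constant on each fiber by the maximum principle, and it descends to $\ol\cH$. Lemma~\ref{le:ex} now gives (1) and the first part of (2).

For the last assertion, take a disk in an algebraic curve whose center maps to $\cA\setminus\cA^\circ$ and whose other points map to $\cH$. The punctured disk extends to any algebraic compactification. If $\oWP$ had a bounded potential near the center, the difference between this potential and $A\psi$ would be harmonic on the punctured disk, of at most double logarithmic growth. It would therefore be bounded, which contradicts $\psi\to-\infty$.
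\end{proof}

\section{Volume of generalized Hurwitz spaces}

For each nested collection $\cN$, including the empty one, choose $b$ distinct points of $Y$ and disks $U_I$, $I\in\cN$, as in \eqref{eq:aI}, nested in the same way as the sets $I$. Let $\mathrm{Cov}(\cN)$ be the set of simple coverings branched over these points. Any two such choices differ by a homeomorphism of $Y$.

\begin{theorem}\label{th:vol}
The class $D$ is nef, and
$$
\int_\cH(\oWP)^b=(2\pi A)^b\,D^b .
$$
If $q\geq1$, then $D^b$ is the Hurwitz number $N$. If $q=0$, then $0<D^b<N$, and
\begin{equation}\label{eq:sum}
D^b=\sum_\cN\ \sum_{X\in\mathrm{Cov}(\cN)}\frac1{|\Aut(X/Y)|}\int_{\Delta_\cN}e^B\prod_{I\in\cN}\frac{e^{-a_I(X)\Delta_I}-1}{\Delta_I}.
\end{equation}
\end{theorem}

The quotients in \eqref{eq:sum} are power series in the classes $\Delta_I$. The integrals are intersection numbers on $Y[b]$, so they can be computed from the presentation of its Chow ring in \cite{fm}. The term $\cN=\emptyset$ equals $N$.

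\begin{proof}
We treat each component separately. Pull everything back to a projective manifold $Z$ that maps generically finitely onto the stack $\cA$. This multiplies both sides by the degree. Let $\varsigma$ be a section of a hermitian line bundle whose zero set is the preimage of the boundary, and put $Z^*=\{\varsigma\neq0\}$. By \eqref{eq:loglog}, a global potential $\phi$ of $\oWP$ satisfies
\begin{equation}\label{eq:eta}
\varepsilon'\log|\varsigma|^2-C_{\varepsilon'}\leq\phi\leq C\qquad\text{for all }\varepsilon'>0 .
\end{equation}
So all its Lelong numbers vanish, and $D$ is nef by \cite{dem}.

We use \cite[Theorem 1.16]{begz} in the following form. If two closed positive currents on $Z$ in the same class are smooth on $Z^*$, and the potential of the first is bounded below by that of the second up to a constant, then the integral over $Z^*$ of the top power of the first is at least that of the second. Let $\omega$ be a K\"ahler form on $Z$ and $\varepsilon>0$. The class $2\pi AD+\varepsilon[\omega]$ contains a K\"ahler form $\omega_\varepsilon$. For small $\varepsilon'$ the current $\omega_\varepsilon+\varepsilon'\ddb\log|\varsigma|^2$ is positive, and on $Z^*$ it equals $\omega_\varepsilon-\varepsilon'\Theta$ for a fixed smooth form $\Theta$ on $Z$. Hence \eqref{eq:eta} gives
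$$
\int_Z(\omega_\varepsilon-\varepsilon'\Theta)^b\leq\int_{Z^*}(\oWP+\varepsilon\omega)^b\leq\int_Z\omega_\varepsilon^b .
$$
Letting first $\varepsilon'$ and then $\varepsilon$ tend to zero proves the volume formula. In particular $D^b>0$.

For $q\geq1$ we have $D=B$. For $q=0$ we apply \cite[Theorem A]{fkl}, by which subtracting a nonzero effective divisor from a nef and big divisor strictly decreases the volume. Since $D$ is nef and $E\neq0$, we get $D^b<B^b=N$.

To prove \eqref{eq:sum}, note that $D^b=\int_{\cA'}e^Be^{-E}$, because $\cA'\to\cA$ has degree $b!$. The charts show that the boundary components of $\cA'$ are smooth and meet transversally, and that those over the same $\Delta_I$ are disjoint. Write $e^{-E}$ as the product, over these components $F$, of the classes
$$
1+F\cdot\frac{e^{-m_Ia_IF}-1}{F},
$$
and expand. The terms are indexed by the components $W$ of intersections of boundary components. If $W$ lies over $\Delta_\cN$, then $m_IF=\Delta_I$ on $W$ for the component $F\supset W$ over $\Delta_I$. So the term of $W$ is the integral in \eqref{eq:sum} multiplied by $\deg(W/\Delta_\cN)\prod m_I$. A chart maps to $Y[b]$ with local degree $\prod m_I$. Therefore this factor is the weighted number of coverings, over a configuration close to a general point of $\Delta_\cN$, that lie close to $W$. Summing over $W$ gives \eqref{eq:sum}.
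\end{proof}

\begin{example}
Let $Y=\PP$ and $n=2$, so that $b=2p+2$ and $N=1/2$. Then $a_I=2$ for $|I|=b$, $a_I=1$ for $|I|=b-1$, and $a_I=0$ otherwise. The corresponding divisors arise by blowing up first the small diagonal of $Y^b$, and then $b$ disjoint surfaces isomorphic to $\PP\times\PP$. For a blow-up with center $W$, normal bundle $N_W$ and exceptional divisor $F$, one has
$$
(L-aF)^b=L^b-\int_W(a+L)^b/c(N_W).
$$
On the small diagonal, $\deg B=b$ and $\deg N_W=2b-2$, so the integral is $2^{b-1}(b-2)^2$. On each surface let $H$ and $H'$ be the point classes of the cluster and of the remaining point. There $L=(b-3)H-H'$ and $c(N_W)=(1+H-H')^{b-2}$, so the integral is $-(b^2-4b+2)$. Altogether
$$
D^b=\frac12-\frac{2^{b-1}(b-2)^2-b(b^2-4b+2)}{2\cdot b!}.
$$
For $p=2$ this equals $73/360$.
\end{example}

\section{Estimates for the Weil-Petersson distance}

From now on we restrict $\cH$, $\cA$ and $\ol\cH$ to one connected component. For $q=0$ there is only one \cite{hu}. We denote the Weil-Petersson distance by $d$.

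\subsection{Upper estimates}

\begin{lemma}\label{le:loc}
Let $\eta$ be a smooth Beltrami differential on a closed hyperbolic surface $X$ of genus $p$. Let $\mu=\eta+\ol\pt w$ be its harmonic projection, and let $\varphi=(\Box+1)^{-1}|\mu|^2$. For $x\in X$ denote by $\mathbb B_R$ the ball of radius $R$ around a lift of $x$ to the universal cover. Then
\begin{align}
\varphi(x)+|w(x)|^2&\leq C\,r(x)^{-2}\,\|\eta\|_{L^4}^2,\label{eq:up}\\
\sup_{\mathbb B_R}\big(|\mu|^2+|\nabla\mu|^2\big)&\leq C_R\,\varphi(x),\label{eq:low}
\end{align}
with constants that depend only on $p$ and $R$.
\end{lemma}

\begin{proof}
By orthogonality, $\|\mu\|_{L^2}$ and $\|\ol\pt w\|_{L^2}$ are at most $\|\eta\|_{L^2}\leq C\|\eta\|_{L^4}$. The tangent bundle of $X$ has curvature $-1$, so the Bochner formula gives $\|w\|_{L^2}\leq C\|\ol\pt w\|_{L^2}$. Furthermore $\varphi\geq0$ and $\|\varphi\|_{L^1}=\|\mu\|^2_{L^2}$. By comparison of areas, $\mathbb B_2$ covers each point of $X$ at most $Cr(x)^{-2}$ times. Thus, on $\mathbb B_2$, the quantities $\|\mu\|^2_{L^2}$, $\|w\|^2_{L^2}$, $\|\eta\|^2_{L^4}$ and $\|\varphi\|_{L^1}$ are all bounded by the right-hand side of \eqref{eq:up}. Since $\mu$ corresponds to a holomorphic quadratic differential, so is $\sup_{\mathbb B_1}|\mu|^2$. Now \eqref{eq:up} follows from the interior estimates for $\ol\pt w=\mu-\eta$ and $\Box\varphi\leq|\mu|^2$ on $\mathbb B_1$.

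The kernel of $(\Box+1)^{-1}$ on the hyperbolic plane is strictly positive. Hence $\int_{\mathbb B_{R+1}}|\mu|^2\leq C_R\varphi(x)$, and Cauchy's estimates give \eqref{eq:low}.
\end{proof}

\begin{proposition}\label{pr:up}
In a chart centered at a point of $\cA^\circ$,
$$
\|\pt/\pt\sigma_j\|_{WP}\leq C,\qquad\|\tau_I\,\pt/\pt\tau_I\|_{WP}\leq C\,\big|\log|\tau_I|\big|^{-5/4}.
$$
The distance $d$ extends to a continuous pseudo-distance on $\cA^\circ$.
\end{proposition}

\begin{proof}
Let $V$ be any smooth lift to $\cC|S^*$ of a vector field on $S^*$, and put $\eta=\ol\pt V|X_s$. The horizontal lift is $v=V+w$, with $w$ as in Lemma~\ref{le:loc}. Since $|d\beta(w)|^2\omega_X=|w|^2\beta^*\omega_Y$, formulas \eqref{eq:norm} and \eqref{eq:up} bound the squared Weil-Petersson norm by
\begin{equation}\label{eq:V}
C\sup|d\beta(V)|^2+C\,\|\eta\|^2_{L^4}\int_{X_s}r^{-2}\,\beta^*\omega_Y .
\end{equation}

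We claim that the last integral is bounded. Only the neighborhoods of the nodes of the central fiber of $\cC^{st}$ matter. The preimage of such a node under $\kappa$ is connected and contains no dominant component, so $\beta$ maps it to a point. Hence $\beta$ maps the annuli $zz'=t(s)$ near this node into a fixed coordinate disk. The Laurent expansion then gives $|z\,\pt\beta/\pt z|\leq Ce^{-\Lambda}$ on slightly smaller annuli. In view of \eqref{eq:r} the claim follows.

Cover $\cC$ by product charts and by the charts \eqref{eq:node}. We construct $V$ by patching local lifts with a fixed partition of unity that is locally constant near the nodes. The field $\pt/\pt\sigma_j$ has holomorphic local lifts. For it, $d\beta(V)$ and $\eta$ are bounded, which proves the first estimate.

Now put $\tau=\tau_I$ and $L=|\log|\tau||$. In the product charts, and at the nodes that do not lie over $I$, we use the lift $\tau\pt_\tau$. At a node $xx'=\tau^a$ over $I$ we use
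$$
\tau\pt_\tau+a\big(\chi\,x\pt_x+(1-\chi)\,x'\pt_{x'}\big),\qquad\chi=\chi_0\Big(\frac{\log|x|}{\log|\tau^a|}\Big),
$$
where $\chi_0$ is smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. On the overlaps all these lifts are holomorphic and of size $O(|\tau|)$, so the patching contributes $O(|\tau|)$ to $|\eta|$. The rest of $\eta$ has modulus at most $C/L$ and is supported in the annuli $|\tau|^{2a/3}\leq|x|\leq|\tau|^{a/3}$. By the Schwarz lemma for $\{|\tau|^a<|x|<1\}\subset X_s$, these annuli have hyperbolic area at most $C/L$. Hence $\|\eta\|_{L^4}\leq CL^{-5/4}$. Moreover $|d\beta(V)|\leq C|\tau|^{1/3}$, because $\beta$ is holomorphic on $\cC$ and the coefficients of $V$ obey this bound. So \eqref{eq:V} yields the second estimate.

By changing one coordinate at a time, we see that the part of $S^*$ in the polydisk of radius $\varepsilon$ has diameter at most $C|\log\varepsilon|^{-1/4}$. Every point of $\cA^\circ$ is the center of a chart, so $d$ extends continuously.
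\end{proof}

\subsection{Lower estimates}

Let $\cP$ be the space of pointed, oriented, connected, complete hyperbolic surfaces, with the topology of geometric convergence. Fix a point $o$ of the hyperbolic plane $\mathbb H$, with stabilizer $K\subset PSL_2(\mathbb R)$. Then $\cP$ is the space of torsion-free discrete subgroups of $PSL_2(\mathbb R)$, with the Chabauty topology, modulo conjugation by $K$. We write $|\gamma|$ for the distance from $o$ to $\gamma o$.

\begin{lemma}\label{le:lip}
There is a distance $d_\cP$ inducing the topology of $\cP$ with the following property. Along any smooth path $x_t\in X_t$ in the total space of a family of smooth curves of genus $p$, both $(X_t,x_t)\in\cP$ and $\log r(x_t)$ vary by at most a fixed multiple of the $\omega_\cX$-length of the path.
\end{lemma}

\begin{proof}
It suffices to bound the speeds at a time when the $\omega_\cX$-speed is at most one. Identify the fibers by the flow of the real horizontal lift. This flow preserves the area forms, because $\omega_\cX$ is closed, and it changes the complex structure by $\mu$. We obtain hyperbolic metrics $g_t$ on a fixed surface, where $\dot g_t$ is a constant multiple of the real part of the quadratic differential belonging to $\mu$. The velocity $\dot x_t$ and the number $\varphi(x_t)$ are bounded. By \eqref{eq:low}, $\dot g_t$ is bounded in $C^1(\mathbb B_R)$ by a constant $C_R$.

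Consider a geodesic loop at $x_t$ of length $\ell\leq2$. The variation of the metric changes $\ell$ at a rate of at most $C\ell$. The same holds for the motion of the base point. Indeed $\sinh(\ell/2)=\sinh(\ell_0/2)\cosh\varrho$, where $\ell_0$ is the translation length and $\varrho$ is the distance to the axis. This proves the assertion about $\log r$.

Let $f_t$ be orientation preserving isometries from the universal cover of $(X,g_t)$ to $\mathbb H$ that take the lifted base point to $o$. The vector field $\zeta=\dot f_t\circ f_t^{-1}$ satisfies $|\zeta(o)|=|\dot x_t|$, and the symmetric part of $\nabla\zeta$ is $\frac12f_{t*}\dot g_t$. Composing $f_t$ with rotations, we arrange that $\nabla\zeta(o)$ is symmetric. As in the theory of Killing fields, $\nabla^2\zeta$ is a linear expression in $\zeta$ and $\nabla\dot g_t$. Integration along geodesics from $o$ therefore bounds $\zeta$ in $C^1$ on each ball around $o$. For a deck transformation $\gamma_t=f_t\gamma f_t^{-1}$ we have $\dot\gamma_t\gamma_t^{-1}=\zeta-\gamma_{t*}\zeta$. So its speed in $PSL_2(\mathbb R)$ is bounded in terms of $|\gamma_t|$ alone.

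Take a left invariant metric on $PSL_2(\mathbb R)$ that is invariant under conjugation by $K$, and multiply it by a positive function of $|\gamma|$. We let this function decrease so fast that all the above speeds are at most one and that the completion is the one-point compactification. Then we define $d_\cP$ as the Hausdorff distance between the sets $\Gamma\cup\{\infty\}$, minimized over conjugation by $K$.
\end{proof}

Let $\xi\in\cA^\circ$, and suppose that $y$ is not a branch value of $\xi$. For each $x_i\in\beta^{-1}(y)$, the point $\kappa(x_i)$ lies on a component $\Sigma_i$ of the smooth locus of the stable curve. We put
$$
P_\xi(y)=\sum_{i=1}^n\big[\Sigma_i,\kappa(x_i)\big]\in\mathrm{Sym}^n\cP .
$$
This is continuous in $(\xi,y)$ by Section~\ref{ss:hyp}. The distance between two $n$-tuples is the minimum, over all matchings, of the sum of the distances.

\begin{proposition}\label{pr:low}
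The closed $d$-balls in $\cA^\circ$ are compact. If $d(\xi,\xi')=0$, then $\nu_\xi=\nu_{\xi'}$, and $P_\xi=P_{\xi'}$ wherever both are defined.
\end{proposition}

\begin{proof}
Consider a smooth path $s(t)$ in $\cH$. For almost all $y$ the points of $\beta^{-1}(y)$ describe $n$ paths $x_i(t,y)$ in $\cX$. In the coordinates $(s,y)$ on $\cX\setminus R$, formula \eqref{eq:wp} reads
$$
\|\dot s\|^2_{WP}=\int_Y\sum_i|\dot x_i|^2_{\omega_\cX}\,\omega_Y(y).
$$
By the Cauchy-Schwarz inequality, the integral over $Y$ of the total length of these paths is at most $\sqrt{nA}$ times the length of $s(t)$. Lemma~\ref{le:lip} then shows that
$$
\Psi=\int_X\log(1/r)\,\beta^*\omega_Y
$$
is a Lipschitz function on $(\cH,d)$, and that
\begin{equation}\label{eq:P}
\int_Yd_\cP\big(P_\xi(y),P_{\xi'}(y)\big)\,\omega_Y\leq C\,d(\xi,\xi').
\end{equation}
If a sequence in $\cH$ tends to a point of $\cA\setminus\cA^\circ$, then for all $y$ in some disk one of the points $\kappa(x_i)$ tends to a node. By \eqref{eq:r} and Fatou's lemma, $\Psi\to\infty$. So a bounded subset of $\cH$ has its closure in $\cA^\circ$. Since $\cA$ is compact, this proves the first assertion.

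Inequality \eqref{eq:P} extends to $\cA^\circ$ by Fatou's lemma, and the assertion about $P$ follows by continuity in $y$. Finally let $f$ be a smooth function on $Y$. The horizontal flow preserves $\omega_X$, so \eqref{eq:norm} gives
$$
\Big|\pt_s\int_Yf\,d\nu_s\Big|=\Big|\int_Xdf\big(d\beta(v)\big)\,\omega_X\Big|\leq C\sup|df|\cdot\|\pt_s\|_{WP}.
$$
Thus $\int f\,d\nu_\xi$ is Lipschitz on $\cH$, and by continuity on $\cA^\circ$.
\end{proof}

\section{Completion of generalized Hurwitz spaces}

An irreducible compact curve $Q\subset\cA^\circ$ is called a \emph{null curve} if $D\cdot Q=0$. The current $\oWP$ has continuous potentials on $\cA^\circ$, so it restricts to a positive measure without atoms on the normalization of $Q$. The mass of this measure is $2\pi A\,D\cdot Q$. Hence $Q$ is a null curve if and only if the potentials $\psi$ are harmonic on $Q$ outside a finite set.

\begin{theorem}\label{th:compl}
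The metric completion of $\cH$ is homeomorphic to the quotient of $\cA^\circ$ in which two points are identified whenever they lie on a connected finite union of null curves. The equivalence classes are the connected components of the fibers of $\xi\mapsto(\nu_\xi,P_\xi)$.
\begin{enumerate}
\item If $q\geq1$, the completion is the projective variety $\ol\cH$. In particular $\cH$ has finite diameter.
\item If $q=0$, then $\cH$ is incomplete and has infinite diameter. The points of $\cA$ at infinite distance are exactly those at which stabilization contracts a dominant component to a node.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{pr:up} and \ref{pr:low}, the natural map from $\cA^\circ$ to the completion is continuous, proper and surjective. So the completion is the topological quotient of $\cA^\circ$ by the relation $d=0$. Fix $\xi\in\cA^\circ$. Let $Z$ be the set of points at distance zero from $\xi$. Let $F$ be the set of $\xi'\in\cA^\circ$ with $\nu_{\xi'}=\nu_\xi$ and with $P_{\xi'}=P_\xi$ wherever both are defined. Then $Z\subset F$ by Proposition~\ref{pr:low}.

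\smallskip
\emph{Step 1: Null curves have diameter zero.} Near a general point of a null curve $Q$, we lift $Q$ to a disk $\gamma$ in a chart centered at this point. The disk lies in the stratum where all $\tau_I$ vanish. Replacing these coordinates by $\varepsilon$ gives disks $\gamma_\varepsilon$ in $S^*$. The functions $\psi\circ\gamma_\varepsilon$ converge uniformly to the harmonic function $\psi\circ\gamma$. Therefore $\int\gamma_\varepsilon^*\oWP\to0$ on a smaller disk. This integral bounds a constant multiple of the Dirichlet integral of $d(\xi,\gamma_\varepsilon(\cdot))$. These functions converge uniformly to $d(\xi,\gamma(\cdot))$, which is thus constant. By continuity $d(\xi,\cdot)$ is constant on $Q$, and $\xi$ was arbitrary.

\smallskip
\emph{Step 2: The compact set $Z$ is connected.} Otherwise there is a relatively compact open set $W\subset\cA^\circ$ that contains $\xi$, misses a point $\xi'\in Z$, and whose boundary does not meet $Z$. On $\pt W$ the function $d(\xi,\cdot)$ has a positive minimum. Every path in $\cH$ from a point near $\xi$ to a point near $\xi'$ meets $\pt W$. Hence $d(\xi,\xi')>0$, a contradiction.

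\smallskip
\emph{Step 3: The set $F$ is a closed algebraic subset of $\cA$.} Let $\xi_k\in F$ converge to $\xi'\in\cA$. Take $y$ outside the countable set of branch values of $\xi$, $\xi'$ and the $\xi_k$. The injectivity radii at the points over $y$ are prescribed by $P_\xi(y)$, so $\xi'\in\cA^\circ$ by \eqref{eq:r}. By continuity $\xi'\in F$. So $F$ is closed in the classical topology, and it remains to show that it is constructible.

Over each stratum of $\cA$ the components of the curves form algebraic families, after a finite base change. The condition on $P_{\xi'}$ says that for all but finitely many $y$ two $n$-tuples of pointed algebraic curves are isomorphic. It is constructible by Chevalley's theorem.

The measure $\nu_{\xi'}$ is the sum of an absolutely continuous part and an atomic part. On a disk without branch values, the first part is the sum of the pull backs of the hyperbolic area forms under the holomorphic maps $y\mapsto\kappa(x_i(y))\in\Sigma_i$. It is determined by $P_{\xi'}$. Indeed, suppose that $P_{\xi'}=P_\xi$ on the disk. There are only finitely many matchings and isomorphisms between the surfaces involved. One choice therefore works for uncountably many $y$, and then for all $y$ by the identity theorem. The atomic part is $2\pi\sum|\chi(\Sigma)|\,\delta_{\beta(\Sigma)}$, summed over the components $\Sigma$ of the smooth locus of the stable curve on which $\beta$ is constant. It is a divisor on $Y$ that depends algebraically on $\xi'$ within the stratum, so prescribing it is again a constructible condition.

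\smallskip
\emph{Step 4: Every irreducible closed curve $Q\subset F$ is a null curve.} Near a general point we lift $Q$ to a disk in one stratum of a chart, and we choose $y_0$ different from the branch values of $\xi$ as well. On this disk the integral in \eqref{eq:psi} is constant. The pointed curves $(\Sigma_i,\kappa(x_i(s)))$ form holomorphic families of constant isomorphism type, which are locally trivial. Hence $\rho_i(s)$ is the squared modulus of a holomorphic function without zeros. So $\psi$ is harmonic on the disk, and $Q$ is a null curve.

\smallskip
Let $F_0$ be the connected component of $F$ that contains $\xi$. By Step 2 we have $Z\subset F_0$. By Step 3 the set $F_0$ is connected and projective, so any two distinct points of it lie on a connected curve in $F_0$. The components of this curve are null curves by Step 4. Conversely, by Step 1 every point joined to $\xi$ by null curves lies in $Z$. This proves both descriptions of the equivalence classes.

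If $q\geq1$, then $\cA^\circ=\cA$ and $D=B$. The null curves are then exactly the curves contracted by $\cA\to\ol\cH$. The fibers of this map are connected and projective, so they are the equivalence classes, and (1) follows. If $q=0$, Lemma~\ref{le:ex} provides a point of $\cA^\circ\setminus\cH$. A sequence in $\cH$ tending to it is a Cauchy sequence without a limit in $\cH$. The lemma also provides a point of $\cA\setminus\cA^\circ$. By Proposition~\ref{pr:low}, every sequence in $\cH$ tending to such a point leaves all bounded sets. This proves (2).
\end{proof}

\end{document}
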